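\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ques}[equation]{Question}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Anti-Sidorenko Orientations of Trees in Nearly Regular Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Himwich, Mani and Zhou conjectured that every tree $T$ has an orientation whose homomorphism density in every tournament is at most $2^{-e(T)}$. Large regular tournaments make this inequality tight. We prove the local version of the conjecture for all trees, in a neighbourhood of the regular tournaments that does not depend on the tree: the inequality holds whenever the normalized variance of the out-degrees is below an absolute constant. The same orientation satisfies the inequality whenever the normalized skew spectral radius of the tournament is at most $1/\pi$, which is half of the largest possible value. In particular, every tree has an orientation that is locally tournament anti-Sidorenko in the sense of He, Mani, Nie, Tung and Wei. The unrestricted conjecture is not resolved here.
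\end{abstract}

\section{Introduction}

A \emph{homomorphism} from an oriented graph $\vec H$ to a tournament $G$ is a map $V(\vec H)\to V(G)$ that sends arcs to arcs. The \emph{homomorphism density} $t(\vec H,G)$ is the proportion of all maps $V(\vec H)\to V(G)$ which are homomorphisms. We write $v(\cdot)$ and $e(\cdot)$ for the numbers of vertices and edges. In a large random tournament, the density of $\vec H$ is close to $2^{-e(\vec H)}$, and $\vec H$ is called \emph{tournament anti-Sidorenko} if $t(\vec H,G)\le 2^{-e(\vec H)}$ for every tournament $G$. Our subject is the following conjecture.

\begin{conj}[Fox, Himwich, Mani and Zhou~{\cite[Conjecture~1.12]{FHMZ}}]
\label{conj:main}
Every tree has a tournament anti-Sidorenko orientation.
\end{conj}

The conjecture holds for paths by a theorem of Sah, Sawhney and Zhao~\cite{SSZ}, and for trees with at most one vertex of even degree~\cite{FHMZ}. He, Mani, Nie, Tung and Wei~\cite{HMNTW} proved it for caterpillars and showed that pairs of isomorphic branches can be removed. Chen, Clemen and Noel~\cite{CCN} proved it for spiders with three legs, using the entropy method of Kopparty and Rossman~\cite{KR}.

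All of these results restrict the tree. We allow every tree and restrict the tournament instead. In a large regular tournament, every orientation of a tree $T$ has density $(1-o(1))2^{-e(T)}$, so the conjecture has no room to spare near such tournaments. Given a tournament $G$, define
\[\beta(G):=\frac1{v(G)^3}\sum_{x\in V(G)}\bigl(d^+(x)-d^-(x)\bigr)^2.\]
The density of the cyclic triangle in $G$ is $(1-3\beta(G))/8+o(1)$. Thus, a large tournament has small $\beta(G)$ precisely when it has nearly as many cyclic triangles as possible.

\begin{thm}
\label{th:variance}
There is an absolute constant $\beta_0>0$ such that every tree $T$ has an orientation $\vec T$ with $t(\vec T,G)\le 2^{-e(T)}$ for every tournament $G$ satisfying $\beta(G)\le\beta_0$.
\end{thm}

Our second result has an explicit constant. The \emph{skew adjacency matrix} of $G$ has entry $1$ in position $(x,x')$ and $-1$ in position $(x',x)$ for each arc $(x,x')$, and zeros on the diagonal. Let $\lambda(G)$ be its spectral radius divided by $v(G)$. Every tournament satisfies $\lambda(G)\le 2/\pi$; see Lemma~\ref{lem:radius}.

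\begin{thm}
\label{th:spectral}
The orientation in Theorem~\ref{th:variance} can be chosen so that $t(\vec T,G)\le 2^{-e(T)}$ also holds for every tournament $G$ with $\lambda(G)\le 1/\pi$.
\end{thm}

Neither condition on $G$ implies the other. For instance, there are regular tournaments with $\lambda(G)=2/\pi-o(1)$.

Local forms of Sidorenko-type inequalities go back to Lov\'asz~\cite{Lovasz}. He et al.~\cite[Definition~3.1]{HMNTW} call $\vec H$ \emph{locally tournament anti-Sidorenko} if the inequality holds in all weighted tournaments whose normalized skew spectral radius is below some threshold, which may depend on $\vec H$. They studied this property for paths and cycles. Our proofs apply to weighted tournaments, and so they settle the local form of Conjecture~\ref{conj:main}.

\begin{cor}
\label{cor:local}
Every tree has a locally tournament anti-Sidorenko orientation, and the threshold can be taken to be independent of the tree.
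\end{cor}

A Taylor expansion alone cannot give a threshold that is independent of the tree, because a vertex with many children multiplies together many small deviations from regularity. We choose the orientation so that, in every rooted subtree, the first-order deviations cancel up to a bounded remainder. We then bound the rooted homomorphism densities from above, vertex by vertex, in terms of their first-order approximations. The decomposition of a tournament into a constant part and a skew-symmetric part is standard; see~\cite{GIKK,GKLV,HMNTW}. Chen and Lin~\cite{CL} used it to treat oriented paths with few changes of direction, considering tournaments of small and large degree variance separately.

In Section~\ref{sec:basics}, we set up the operators that we use and reduce to trees without isomorphic branches. The orientation is constructed in Section~\ref{sec:orientation}. Section~\ref{sec:linear} proves the inequality for small spectral radius. Section~\ref{sec:second} shows that the second-order term is negative for every possible spectral radius, and Section~\ref{sec:regular} uses this to deal with nearly regular tournaments. Section~\ref{sec:conclusion} discusses what remains open.

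\section{Basic Properties and a Reduction}
\label{sec:basics}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,x')+W(x',x)=1$ for all $x,x'$. The density $t(\vec H,W)$ is the integral of $\prod W(x_u,x_v)$, where the product is over the arcs $(u,v)$ of $\vec H$. We put $\tau(\vec H):=2^{e(\vec H)}t(\vec H,W)$.

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$, and $\one$ for the constant function $1$. Let $B$ be the integral operator with kernel $2W-1$, and define
\[b:=B\one,\qquad \beta:=\|b\|^2,\qquad \lambda:=\|B\|.\]
Then $B$ is skew-adjoint, $\int b=0$, $|b|\le1$ and $\beta\le\lambda^2$. Also,
\begin{equation}
\label{eq:sup}
|Bf(x)|\le\|f\|_1\le\|f\|\qquad\text{for all $x$.}
\end{equation}
A tournament $G$ gives a step tournamenton $W$, equal to $1/2$ on the diagonal blocks, with $t(\vec H,G)\le t(\vec H,W)$, $\beta=\beta(G)$ and $\lambda=\lambda(G)$. A weighted tournament gives a step tournamenton in the same way. All of the results in the introduction therefore follow from the next theorem.

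\begin{thm}
\label{th:main}
There is $\beta_0>0$ such that every tree has an orientation $\vec T$ with $\tau(\vec T)\le1$ for every tournamenton satisfying $\beta\le\beta_0$ or $\lambda\le1/\pi$.
\end{thm}

The only external result that we need is the following.

\begin{lem}[See~{\cite[Proposition~2.3]{GIKK}}]
\label{lem:radius}
The integral operator of an antisymmetric kernel with values in $[-1,1]$ has norm at most $2/\pi$.
\end{lem}

Let $D:=-B^2$. This operator is self-adjoint and its spectrum lies in $[0,\lambda^2]$. So, if a polynomial $R$ is at most $c$ on this interval, then $\ip g{R(D)g}\le c\|g\|^2$ for all $g$. Since $B$ is skew-adjoint, any two real polynomials $P$ and $Q$ satisfy
\begin{equation}
\label{eq:norm}
\|P(D)b+Q(D)Bb\|^2=\ip b{R(D)b},\qquad\text{where }R(y)=P(y)^2+yQ(y)^2.
\end{equation}

For $\eps\in\{1,-1\}$, let $A_\eps f:=\int f+\eps Bf$. The kernel of $A_\eps$ takes values in $[0,2]$. Now let $\vec T$ be an oriented tree with root $o$. For a child $u$ of a vertex $v$, let $\eps_u=1$ if the arc goes from $v$ to $u$, and let $\eps_u=-1$ otherwise. Throughout, sums and products over $u$ range over the children of the vertex $v$ under discussion. Define
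\[f_v:=\prod_u A_{\eps_u}f_u.\]
Then $\tau(\vec T)=\int f_o$. If $\beta=0$, then every $f_v$ equals $\one$, so we always assume that $\beta>0$.

A \emph{branch} at a vertex $v$ of $T$ is a component of $T-v$, rooted at the neighbour of $v$ that it contains. Say that $T$ is \emph{irreducible} if no vertex has two isomorphic branches. The next reduction is due to He et al.; we include the proof because we need it for each tournamenton separately.

\begin{lem}[See~{\cite[Theorem~1.3]{HMNTW}}]
\label{lem:prune}
It suffices to prove Theorem~\ref{th:main} for irreducible trees with at least three vertices.
\end{lem}

\begin{proof}
Trees with at most two vertices have $\tau=1$. Suppose that $T$ is obtained from $T_0$ by attaching two copies of a rooted tree $R$ at a vertex $v$. Orient $T_0$ and $R$ by induction, use the same orientation on both copies of $R$, and direct one attaching edge towards $v$ and the other away from $v$. If $f$ is the function associated with the root of $\vec R$, then
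\[(A_1f)(A_{-1}f)=\left(\int f\right)^2-(Bf)^2\le\tau(\vec R)^2.\]
Hence $\tau(\vec T)\le\tau(\vec T_0)\tau(\vec R)^2$ for every tournamenton.
\end{proof}

From now on, $T$ is irreducible and has $n\ge3$ vertices. No two leaves share a neighbour, so each end of a longest path is adjacent to a vertex of degree two. We take such an end as the root $o$. Let $k(v)$ be the number of children of $v$, let $T_v$ be the subtree consisting of $v$ and its descendants, and let $L_j(v)$ be the set of vertices of $T_v$ at distance $j$ from $v$.

\section{The Orientation}
\label{sec:orientation}

Call $v$ \emph{even} or \emph{odd} according to the parity of $k(v)$. Call $v$ \emph{active} if it has an odd number of odd children, and \emph{inactive} otherwise. For each odd vertex $v$, choose a child $h(v)$, called its \emph{heir}, which is odd if $v$ is active and even if $v$ is inactive. Such a child exists by parity. For each active vertex $v$, choose an odd child $u$, taking $u=h(v)$ if $v$ is odd, and call $h(u)$ the \emph{successor} of $v$.

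We define two families of pairs of vertices.
\begin{itemize}
\item For each $v$, split the children of $v$ other than its heir into pairs. Also split the heirs of the odd children of $v$, other than the successor of $v$, into pairs. These are the \emph{upper pairs}.
\item For each depth $d$, go through the vertices $x$ of $T$ in order of decreasing depth. At $x$, pair off all but at most one of the inactive vertices of depth $d$ in $T_x$ which have not yet been paired in this process. These are the \emph{lower pairs}.
\end{itemize}

\begin{lem}
\label{lem:signs}
There is a map $\sigma:V(T)\to\{1,-1\}$ such that the two vertices of each upper or lower pair have opposite signs, and each active vertex has the same sign as its successor.
\end{lem}

\begin{proof}
Following successors partitions $V(T)$ into chains. A successor lies in no upper pair, and every other vertex lies in at most one. So only the first vertex of a chain can lie in an upper pair. Only the last vertex of a chain is inactive, so only it can lie in a lower pair. The vertices of a pair have equal depth and thus belong to different chains. Hence the two families form two matchings on the set of chains. A union of two matchings is bipartite, and a proper $2$-colouring of it gives $\sigma$.
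\end{proof}

We fix such a map $\sigma$ and orient $T$ by setting $\eps_u:=\sigma(u)\sigma(v)$ for each child $u$ of $v$. For example, if $T$ is a path, then each vertex has the same sign as its grandchild and we obtain a directed path.

Define
\[s_j(v):=\sigma(v)\sum_{w\in L_j(v)}\sigma(w),\]
and let $a_j(v)$ be the number of active vertices in $L_j(v)$. For $j\ge1$, define $s_j'(v)$ and $a_j'(v)$ in the same way, but omitting the vertices of $T_{h(v)}$ if $v$ is odd. We drop the argument $v$ when it is clear.

\begin{lem}
\label{lem:levels}
The following hold for every vertex $v$.
\begin{enumerate}
\item[(i)] $s_1=0$ if $v$ is even, $|s_1|=1$ if $v$ is odd, and $s_2=a_0\in\{0,1\}$. If $v$ is odd, then $s_1'=s_2'=0$.
\item[(ii)] $|s_{j+2}-s_j|\le1$ and $|s'_{j+2}-s'_j|\le2$ for $j\ge1$. In particular, $|s_j|,|s_j'|\le j$ for $j\geq1$.
\item[(iii)] $|s'_{j+2}|\le a_j'$ and $|s_{j+2}-s'_{j+2}|\le a_j-a_j'$ for $j\ge1$.
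\end{enumerate}
\end{lem}

\begin{proof}
The upper pairs cover all children of $v$ except its heir, and all grandchildren of $v$ except its successor. If $v$ is odd, then its successor, if any, lies in $T_{h(v)}$, and no upper pair of grandchildren of $v$ has exactly one vertex in $T_{h(v)}$. This gives (i).

By (i), the sum of $\sigma$ over $L_2(x)$ is $\sigma(x)$ if $x$ is active and $0$ otherwise. Summing over $x\in L_j(v)$, separately inside and outside $T_{h(v)}$, gives (iii). It also shows that $s_j-s_{j+2}$ is $\sigma(v)$ times the sum of $\sigma$ over the inactive vertices of $L_j(v)$. The lower pairs cancel all but at most one term of this sum. The same is true inside $T_{h(v)}$, and (ii) follows.
\end{proof}

The first-order approximation to $f_v$ is
\[F_v:=\sum_{j\ge0}s_j(v)B^j\one.\]
Put $z_u:=\eps_uBF_u$, $\psi_v:=\sum_{j\ge1}s_jB^{j-1}\one$ and $\psi_v':=\sum_{j\ge1}s_j'B^{j-1}\one$. Since $s_j(v)=\sum_u\eps_us_{j-1}(u)$, we have
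\[F_v-1=\sum_uz_u=B\psi_v,\qquad\text{and}\qquad \sum_{u\ne h(v)}z_u=B\psi_v'\quad\text{if $v$ is odd.}\]
In terms of the polynomials $P_v(y):=\sum_{i\ge0}s_{2i+1}(-y)^i$ and $Q_v(y):=\sum_{i\ge0}s_{2i+2}(-y)^i$,
\begin{equation}
\label{eq:PQ}
\begin{gathered}
F_v=\one+P_v(D)b+Q_v(D)Bb,\qquad BF_v=\bigl(I-DQ_v(D)\bigr)b+P_v(D)Bb,\\
\int F_v=1-\ip b{Q_v(D)b}.
\end{gathered}
\end{equation}

\begin{lem}
\label{lem:poly}
Let $R(y)=\sum_{i\ge0}c_i(-y)^i$ be a polynomial with $|c_i-c_{i-1}|\le c$ for all $i\ge1$. For $0\le y<1$, put $\delta:=y/(1-y^2)$. Then $|R(y)-c_0/(1+y)|\le c\delta$. In particular, $|R(y)|\le c/(1-y^2)$ if $|c_0|\le c$.
\end{lem}

\begin{proof}
We have $(1+y)R(y)=c_0+\sum_{i\ge1}(c_i-c_{i-1})(-y)^i$, and the sum has absolute value at most $cy/(1-y)$.
\end{proof}

By Lemmas~\ref{lem:levels} and~\ref{lem:poly}, for $0\le y\le 1/2$,
\begin{equation}
\label{eq:PQbounds}
|P_v|,\ |Q_v|,\ |1-yQ_v|\le\frac1{1-y^2}\qquad\text{and}\qquad Q_v\ge\frac{a_0(v)}{1+y}-\delta.
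\end{equation}
Moreover, $|P_v|\le\delta$ if $v$ is even.

\section{Small Spectral Radius}
\label{sec:linear}

In this section, we bound each $f_v$ by a multiple of $F_v$ plus a small error. Each active vertex gains roughly $\beta$, and these gains pay for all of the errors. We will use the argument twice, so we first isolate its hypotheses. Let $\lambda_j:=\|B^jb\|/\sqrt\beta$.

\begin{lem}
\label{lem:envelope}
Suppose that the following hold.
\begin{enumerate}
\item[(a)] $\sqrt\beta\le0.32$, $\lambda_1\le0.32$, $\lambda_2\le0.1024$, $\sum_{j\ge3}\lambda_j\le0.049$ and $\sum_{j\ge1}\lambda_j^2\le0.115$.
\item[(b)] $\|F_v-1\|,\|BF_v\|\le1.062\sqrt\beta$ and $\int F_v\le1.011$ for all $v$.
\item[(c)] $\|\psi_v\|\le0.34$ and $\|B\psi_v\|\le0.34\sqrt\beta$ for all even $v$.
\item[(d)] $\|\psi_v'\|\le0.22$ and $\|B\psi_v'\|\le0.22\sqrt\beta$ for all odd $v$.
\end{enumerate}
Then $\tau(\vec T)\le1$.
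\end{lem}

\begin{proof}
Starting from the leaves, we construct constants $C_v>0$ and functions $r_v\ge0$ such that $f_v\le C_v(F_v+r_v)$. Put $\alpha_v:=\int F_v-1+2\int r_v$. As the kernel of $A_\eps$ lies in $[0,2]$, we then have
\begin{equation}
\label{eq:message}
0\le A_\eps f_v\le C_v(1+\alpha_v+\eps BF_v)\qquad\text{for both }\eps\in\{1,-1\}.
\end{equation}
Write $\alpha^+:=\max\{\alpha,0\}$. We will show by induction that $\alpha_v\le0.13$ and
\begin{equation}
\label{eq:alpha}
\alpha_v\le-\tfrac78\beta a_0(v)+\beta\ell_v+0.34\,\alpha_{h(v)}^+,
\end{equation}
where the last term is omitted if $v$ is even, and
\[\ell_v:=\sum_{i\ge1}a_{2i}(v)\lambda_i^2+2.62\sum_{j\ge1}a_j'(v)\lambda_{j+1}.\]
We will use that $\int B^j\one=0$ for odd $j$, that $\int B^2\one=-\beta$, and that $\left|\int B^{2i+2}\one\right|=\lambda_i^2\beta$.

Suppose first that $v$ is even. Let $S:=B\psi_v=F_v-1$. By \eqref{eq:message} and the inequality $1+x\le e^x$, we may take
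\[C_v:=\prod_uC_ue^{\alpha_u}\qquad\text{and}\qquad r_v:=e^S-1-S.\]
By \eqref{eq:sup} and (c), we have $|S|\le0.34$, and so $r_v\le0.562S^2$. Therefore $2\int r_v\le0.39\sqrt\beta\,\|S\|$, and (a)--(c) give $\alpha_v\le0.03$. By Lemma~\ref{lem:levels},
\[\|S\|\le\sqrt\beta\sum_{j\ge0}a_j\lambda_{j+1}\qquad\text{and}\qquad\int F_v-1\le-\beta a_0+\beta\sum_{i\ge1}a_{2i}\lambda_i^2.\]
Since $0.39\lambda_1\le1/8$, we obtain \eqref{eq:alpha}.

Now suppose that $v$ is odd. Write $h:=h(v)$, $\alpha:=\alpha_h$, $z:=z_h$ and $S:=B\psi_v'$, so that $F_v=1+z+S$. By \eqref{eq:message}, we have $|z|\le1+\alpha$. Let $\theta:=1/(1+\alpha^+)$, and define $p(\alpha):=\max\{\alpha/2,\alpha\}$. Then
\[1+\alpha+z\le e^{p(\alpha)}(1+\theta z).\]
Indeed, if $\alpha>0$, then the left side equals $(1+\alpha)(1+\theta z)$. If $\alpha\le0$, then $0\le1+z\le2$ and the left side is at most $(1+\alpha/2)(1+z)$. Treating the other children as before, we get
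\[f_v\le C_v(1+\theta z)e^S,\qquad\text{where}\qquad C_v:=C_he^{p(\alpha)}\prod_{u\ne h}C_ue^{\alpha_u}.\]
Thus we may take
\[r_v:=(1-\theta)(-z)^++|z|\,|e^S-1|+(e^S-1-S).\]
Here $|S|\le0.22$ by (d), so $|e^S-1|\le1.119|S|$ and $e^S-1-S\le0.539S^2$. By (b), (d) and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:oddCost}
2\int r_v\le(1-\theta)\left(\|z\|_1-\int z\right)+2.62\sqrt\beta\,\|S\|.
\end{equation}
We have $1-\theta\le\alpha^+\le0.13$, $\|z\|_1\le0.34$ and $\left|\int z\right|=|\ip b{F_h-1}|\le0.11$. Hence
\[\alpha_v\le0.011+0.13\cdot0.45+2.62\cdot0.22\cdot0.1024<0.13.\]
Next, \eqref{eq:oddCost} gives
\[\alpha_v\le\theta\int z+\int S+0.34\,\alpha^++2.62\sqrt\beta\,\|S\|.\]
Since $z=\sum_{j\ge1}(s_j-s_j')B^j\one$ and $S=\sum_{j\ge1}s_j'B^j\one$, Lemma~\ref{lem:levels} implies that
\[\theta\int z+\int S\le-\theta\beta a_0+\beta\sum_{i\ge1}a_{2i}\lambda_i^2\qquad\text{and}\qquad\|S\|\le\sqrt\beta\sum_{j\ge1}a_j'\lambda_{j+1}.\]
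As $\theta\ge1/1.13>7/8$, this proves \eqref{eq:alpha} and completes the induction.

It remains to add up the costs. Let $H$ be the set of heirs. Since $\tau(\vec T)\le C_o(1+\alpha_o)$,
\[\log\tau(\vec T)\le\sum_{v\notin H}\alpha_v+\sum_{v\in H}p(\alpha_v).\]
Let $K:=1.52$, so that $1+0.34K\le K$. The function $p(\alpha)+0.34K\alpha^+$ is increasing, has slope at most $K$, and equals $\alpha/2$ for $\alpha\le0$. So, by \eqref{eq:alpha},
\begin{align*}
p(\alpha_v)+0.34K\alpha_v^+&\le-\tfrac7{16}\beta a_0(v)+K\beta\ell_v+0.34K\alpha^+_{h(v)}&&\text{for }v\in H,\\
\alpha_v&\le-\tfrac78\beta a_0(v)+K\beta\ell_v+0.34K\alpha^+_{h(v)}&&\text{for }v\notin H.
\end{align*}
When we sum over all $v$, the terms involving $\alpha^+$ cancel.

Consider the contribution of one active vertex $x$ to $\sum_v\ell_v$. Its ancestors at distance at least two account for at most $0.115+2.62\cdot0.049<0.244$. Its parent accounts for nothing if $x\in H$, and for at most $2.62\cdot0.1024<0.269$ otherwise. Since $0.244K<7/16$ and $0.513K<7/8$, the net contribution of every active vertex is negative. Hence $\log\tau(\vec T)\le0$.
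\end{proof}

The first application gives the spectral part of Theorem~\ref{th:main}.

\begin{cor}
\label{cor:spectral}
If $\lambda\le1/\pi$, then $\tau(\vec T)\le1$.
\end{cor}

\begin{proof}
We have $\lambda<0.32$, so $\sqrt\beta\le0.32$ and $\lambda_j\le0.32^j$. This gives (a). The spectrum of $D$ lies in $[0,0.1024]$, and on this interval $\sqrt{1+y}/(1-y^2)\le1.062$ and $\delta\le0.104$. So (b) follows from \eqref{eq:norm}, \eqref{eq:PQ} and \eqref{eq:PQbounds}.

If $v$ is even, then $\psi_v=Q_v(D)b+R(D)Bb$, where $R(y)=\sum_is_{2i+3}(-y)^i$. Here $|s_3|\le1$ because $s_1=0$. By Lemma~\ref{lem:poly} and \eqref{eq:norm}, we get $\|\psi_v\|\le1.062\sqrt\beta$, which implies (c).

If $v$ is odd, then $\psi_v'=R_1(D)b+R_2(D)Bb$, where $R_1$ and $R_2$ are formed in the same way from the sequences $s'_{2i+2}$ and $s'_{2i+3}$. As $s_2'=0$ and $|s_3'|\le2$, Lemma~\ref{lem:poly} gives $|R_1|\le2\delta$ and $|R_2|\le2/(1-y^2)$. Thus $R_1^2+yR_2^2\le4y(1+y)/(1-y^2)^2\le0.68^2$ and $\|\psi_v'\|\le0.68\sqrt\beta$. This implies (d).
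\end{proof}

The second application will cover tournaments whose irregularity is concentrated on a small set.

\begin{cor}
\label{cor:spikes}
There is an absolute constant $\kappa>0$ such that, if $\beta\le\kappa$ and $\|Bb\|\le\kappa\sqrt\beta$, then $\tau(\vec T)\le1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:radius}, we have $\lambda_j\le\kappa(2/\pi)^{j-1}$ for $j\ge1$. Recall that $|s_j|,|s_j'|\le j$. So, up to errors of norm $O(\kappa\sqrt\beta)$, we have $F_v-1=s_1b$ and $BF_v=b$ for every $v$, $\psi_v=s_2b$ and $B\psi_v=0$ for even $v$, and $\psi_v'=B\psi_v'=0$ for odd $v$. Also, $\int F_v=1+O(\beta)$. The implicit constants are absolute, so (a)--(d) hold when $\kappa$ is small enough.
\end{proof}

\section{The Second-Order Term}
\label{sec:second}

The previous section discarded the gain that arises when two children of a vertex are joined to it in opposite directions. We need this gain when $\lambda$ is large. Let $q_v$ be the sum of $z_uz_{u'}$ over all unordered pairs of distinct children of $v$, so that $q_v=\frac12(F_v-1)^2-\frac12\sum_uz_u^2$. By \eqref{eq:norm} and \eqref{eq:PQ},
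\begin{equation}
\label{eq:second}
\int(F_v-1+q_v)=\ip b{\Phi_v(D)b},
\end{equation}
where
\[\Phi_v(y):=-Q_v+\tfrac12\bigl(P_v^2+yQ_v^2\bigr)-\tfrac12\sum_u\bigl((1-yQ_u)^2+yP_u^2\bigr).\]
Let $\Phi:=\sum_v\Phi_v$.

\begin{lem}
\label{lem:second}
For all $0\le y\le4/\pi^2$, we have $\Phi(y)\le-3n/100$.
\end{lem}

\begin{proof}
Note that $y<0.406$ and $\delta<0.487$. Collecting the terms that involve each vertex gives
\[\Phi=\left(\tfrac12P_o^2+\tfrac12yQ_o^2-Q_o\right)+\sum_{v\ne o}\varphi_v,\qquad\varphi_v:=(1-y)\left(\tfrac12P_v^2+\tfrac12yQ_v^2-Q_v\right)-\tfrac12.\]
The function $\frac12yQ^2-Q$ is decreasing in $Q$ on the range allowed by \eqref{eq:PQbounds}. So it is at most $\delta+\frac12y\delta^2<0.536$ at $Q=Q_v$ for every $v$. If $v$ is active, then $Q_v\ge(1-2y)/(1-y^2)\ge0.225$ and it is at most $-0.21$. We deduce the following bounds for $v\ne o$.
\begin{itemize}
\item If $v$ has no children, then $\varphi_v=-1/2$.
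\item If $v$ is even, then $|P_v|\le\delta$, and so $\varphi_v\le(1-y/2)\delta-1/2\le-0.112$.
\item If $v$ is odd and inactive, then
\[\varphi_v\le\frac{1-y}{2(1-y^2)^2}+(1-y)\left(\delta+\tfrac12y\delta^2\right)-\frac12=\frac\delta2\le0.244.\]
\item If $v$ is odd and active, then $\varphi_v\le-0.21(1-y)\le-0.12$, since $1-y\le(1-y^2)^2$.
\end{itemize}

Next, we absorb the term of the root. Let $h$ be the only child of $o$ and let $h'$ be the only child of $h$. The root is active, so $\eps_h\eps_{h'}=1$. From \eqref{eq:PQ}, we get $P_o^2=(1-yQ_h)^2$ and $Q_o=\eps_hP_h=1-yQ_{h'}$. In particular, $|Q_o-1|\le\delta$. The term of the root and $\varphi_h$ add up to
\[\tfrac12(Q_o-1)^2-\tfrac12+\left(\tfrac12yQ_h^2-Q_h\right)\le-0.38+\left(\tfrac12yQ_h^2-Q_h\right).\]
This is at most $0.244$ if $h$ is inactive and at most $-0.12$ if $h$ is active. So the bound for $\varphi_h$ still holds after the term of the root is added.

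Among the vertices other than $o$, let $n_1$ be the number without children, $n_2$ the number of other even vertices, $n_3$ the number of odd inactive vertices and $n_4$ the number of odd active vertices. Each vertex counted by $n_2$ has at least two children, so $n_2\le n_1-1$. The heir of an odd inactive vertex is even, so $n_3\le n_1+n_2$. It follows that $n\le4n_1+n_4$ and
\[\Phi\le-0.5n_1-0.112n_2+0.244(n_1+n_2)-0.12n_4\le-0.124n_1-0.12n_4\le-0.03n.\qedhere\]
\end{proof}

\section{Nearly Regular Tournaments}
\label{sec:regular}

A second-order expansion is accurate at $v$ only when $v$ does not have too many nearby descendants. We measure this with the weight
\[\omega(v):=\sum_{j\ge0}(2/3)^j|L_j(v)|=1+\frac23\sum_u\omega(u).\]
The next lemma says that vertices of large weight are negligible. It relies on the irreducibility of $T$.

\begin{lem}
\label{lem:heavy}
For every $\gamma>0$ there is $M$, independent of $T$, such that $\sum_{v:\,\omega(v)>M}\omega(v)\le\gamma n$.
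\end{lem}

\begin{proof}
We first show that, for each $\zeta>0$, there is $K(\zeta)$ such that
\begin{equation}
\label{eq:degrees}
\sum_{v:\,k(v)>K(\zeta)}k(v)\le\zeta n.
\end{equation}
Let $s:=\lceil2/\zeta\rceil$ and let $N$ be the number of isomorphism classes of rooted trees with fewer than $s$ vertices. The vertices $v$ with $v(T_v)\ge s$ form a (possibly empty) rooted subtree with at most $n/s$ childless vertices. If $k'(v)$ is the number of children of $v$ in this subtree, then $\sum_v(k'(v)-1)^+\le n/s$. By irreducibility, $k'(v)\ge k(v)-N$. So $k'(v)-1\ge k(v)/2$ whenever $k(v)>2N+2$, and we may take $K(\zeta)=2N+2$.

Choose an integer $L\ge1$ with $8(2/3)^L\le\gamma$, and let $J:=\lceil24L/\gamma\rceil$. Choose integers $2=K_0<K_1<\dots<K_J$ with $K_i\ge K\bigl(\gamma/(24K_{i-1}^L)\bigr)$. Call a proper ancestor of $w$ \emph{near} if it is within distance $L$ of $w$. Let $U_i$ be the set of vertices with a near ancestor $x$ such that $K_{i-1}<k(x)\le K_i$. Each vertex lies in at most $L$ of these sets, so we can fix $i$ with $|U_i|\le\gamma n/24$.

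Let $U$ be the set of vertices having a near ancestor with more than $K_{i-1}$ children. If $w\in U\setminus U_i$, then the closest such ancestor $x$ has more than $K_i$ children. Each child of $x$ accounts for at most $K_{i-1}^L$ vertices $w$ of this kind. By \eqref{eq:degrees}, we get $|U\setminus U_i|\le\gamma n/24$, and so $|U|\le\gamma n/12$.

For any $v$, at most $K_J^{L+1}$ vertices of $T_v\setminus U$ are within distance $L$ of $v$. Put $M:=2K_J^{L+1}$. If $\omega(v)>M$, then at least half of $\omega(v)$ comes from vertices that are in $U$ or at distance more than $L$ from $v$. Each vertex contributes at most $3$ in total to all weights, and at most $2(2/3)^L$ to the weights of ancestors at distance more than $L$. Thus the sum in the statement is at most $2\bigl(3|U|+2(2/3)^Ln\bigr)\le\gamma n$.
\end{proof}

We are now ready to finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
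By Lemma~\ref{lem:prune} and Corollaries~\ref{cor:spectral} and~\ref{cor:spikes}, we may assume that $\beta\le\beta_0\le\kappa$ and $\|Bb\|>\kappa\sqrt\beta$.

The parameters are chosen in the following order. First, $\gamma$ is a small absolute constant and $M$ is given by Lemma~\ref{lem:heavy}. Then $\eta>0$ is small in terms of $M$, and $\beta_0$ is small in terms of $\eta$. Constants implicit in $O(\cdot)$ are absolute, and those in $O_M(\cdot)$ depend only on $M$. We write $o(\beta)$ for a quantity that is $O_M\bigl((\eta+\sqrt\beta/\eta^2)\beta\bigr)$. Call $v$ \emph{heavy} if $\omega(v)>M$ and \emph{light} otherwise. A light vertex has $\sum_u\omega(u)\le3M/2$, and in particular has at most $3M/2$ children.

Let $\Omega:=\{x:|b(x)|>\eta\}$, a set of measure at most $\beta/\eta^2$. Write $b=b'+b''$, where $b''=b\,1_\Omega$. By \eqref{eq:sup}, we have $\|Bb''\|\le\|b''\|_1\le\beta/\eta$. Hence
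\begin{equation}
\label{eq:bulk}
\|b'\|\ge\|Bb'\|\ge\kappa\sqrt\beta/2.
\end{equation}
Since $|s_j|\le j$ and $\lambda\le2/\pi$, we have $\|F_v-1\|=O(\sqrt\beta)$, $\|z_u\|=O(\sqrt\beta)$ and $\int F_v=1+O(\beta)$. By \eqref{eq:sup}, we also have the pointwise estimates
\begin{equation}
\label{eq:pointwise}
F_v=1+s_1(v)b+O(\sqrt\beta)\qquad\text{and}\qquad z_u=\eps_ub+O(\sqrt\beta).
\end{equation}

Starting from the leaves, we will define probability densities $\mu_v$ and numbers $Z_v>0$ such that $\prod_uA_{\eps_u}\mu_u\le Z_v\mu_v$. Then $\tau(\vec T)\le\prod_vZ_v$. Put $\xi_v:=\mu_v-F_v$ and $\rho_u:=\eps_uB\xi_u$, so that
\[0\le A_{\eps_u}\mu_u=1+z_u+\rho_u,\qquad|\rho_u|\le\|\xi_u\|_1,\qquad\left|\int\rho_u\right|=|\ip b{\xi_u}|.\]
For suitable absolute constants $C_0\le C_1$, we will maintain
\begin{equation}
\label{eq:invariant}
\|\xi_v\|_1\le2C_1\beta\omega(v),\qquad\|B\xi_v\|\le C_1\beta\omega(v),\qquad
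|\ip b{\xi_v}|\le\begin{cases}C_0\beta&\text{if $v$ is heavy,}\\ o(\beta)&\text{if $v$ is light.}\end{cases}
\end{equation}

Suppose first that $v$ is heavy. Let $S:=F_v-1$. We have $\prod_u(1+z_u+\rho_u)\le\exp\bigl(S+\sum_u\|\xi_u\|_1\bigr)$, so we may take
\[\mu_v:=\frac{e^S}{\int e^S}\qquad\text{and}\qquad Z_v:=\exp\Bigl(\sum_u\|\xi_u\|_1\Bigr)\int e^S.\]
The function $S$ is bounded by an absolute constant, so $\|e^S-F_v\|_1=O(\beta)$ and $\int e^S=1+O(\beta)$. Thus $\|\xi_v\|_1\le C_0\beta$ for an absolute constant $C_0$ that does not depend on $C_1$. This gives \eqref{eq:invariant}. Moreover,
\begin{equation}
\label{eq:Zheavy}
\log Z_v\le O(\beta\omega(v)).
\end{equation}

Now suppose that $v$ is light. Write $k:=k(v)$ and $m_v:=\lfloor k/2\rfloor$, and define
\[g_v:=\prod_u(1+z_u+\rho_u)+1_\Omega\cdot(1+s_1b)\bigl(1-(1-b^2)^{m_v}\bigr).\]
The second summand is non-negative, so we may take $Z_v:=\int g_v$ and $\mu_v:=g_v/Z_v$. (The estimates below show that $Z_v$ is close to $1$.) We claim that
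\begin{equation}
\label{eq:expand}
g_v=F_v+\sum_u\rho_u+(1-1_\Omega)q_v+R_v,\qquad\text{where }\|R_v\|_1=o(\beta).
\end{equation}
By \eqref{eq:invariant}, each $\rho_u$ is $O_M(\beta)$ pointwise. Outside $\Omega$, each $z_u$ is $O(\eta+\sqrt\beta)$, and $R_v$ is a sum of $O_M(1)$ products. Each product contains either three of the $z_u$, or one $\rho_u$ and a further factor, and so has $L^1$ norm $o(\beta)$. On $\Omega$, we use \eqref{eq:pointwise} and the identity $\prod_u(1+\eps_ub)=(1+s_1b)(1-b^2)^{m_v}$. They show that both $g_v$ and $F_v$ equal $1+s_1b+O_M(\sqrt\beta)$. As $\Omega$ has measure at most $\beta/\eta^2$, this proves \eqref{eq:expand}.

By \eqref{eq:pointwise}, we also have $q_v=-m_vb^2+O_M(\sqrt\beta)$. Integrating \eqref{eq:expand} and using \eqref{eq:second}, we obtain
\begin{equation}
\label{eq:Zlight}
Z_v=1+\ip b{\Phi_v(D)b}+m_v\|b''\|^2+\sum_u\int\rho_u+o(\beta).
\end{equation}

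We next verify \eqref{eq:invariant} for $v$. By \eqref{eq:expand},
\[\xi_v=\sum_u\rho_u+E_v,\qquad\text{where}\qquad E_v:=(1-1_\Omega)q_v+R_v+(1-Z_v)\mu_v.\]
We have $\|q_v\|_1=O((k+1)\beta)$, and $|\Phi_v|=O(k+1)$ on the spectrum of $D$. Each $\left|\int\rho_u\right|$ is at most $C_0\beta$, so \eqref{eq:Zlight} gives $|Z_v-1|=O((k+1)\beta)$. Hence $\|E_v\|_1\le C_2(k+1)\beta$ for an absolute constant $C_2$ that does not depend on $C_1$. We set $C_1:=\max\{C_0,50C_2\}$. Using $k\le\sum_u\omega(u)$, \eqref{eq:sup} and $\lambda\le0.64$, we get
\begin{align*}
\|B\xi_v\|&\le C_1\beta\Bigl(0.66\sum_u\omega(u)+0.02\Bigr)\le C_1\beta\omega(v),\\
\|\xi_v\|_1&\le C_1\beta\Bigl(1.02\sum_u\omega(u)+0.02\Bigr)\le2C_1\beta\omega(v).
\end{align*}
For the third bound, note that $|\ip b{\rho_u}|=O_M(\beta^{3/2})$, that $|\ip b{(1-1_\Omega)q_v}|\le\eta\|q_v\|_1$, and that $|\ip b{R_v}|\le\|R_v\|_1$. Also, $|\ip b{\mu_v}|\le\sqrt\beta\,\|F_v-1\|+\|\xi_v\|_1=O_M(\beta)$. Thus $|\ip b{\xi_v}|=o(\beta)$, as required. These estimates use only the first two bounds in \eqref{eq:invariant} and the bound on $|Z_v-1|$, so the implicit constant does not grow during the induction.

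We now sum \eqref{eq:Zheavy} and \eqref{eq:Zlight} over all vertices, using $\log Z_v\le Z_v-1$ for light $v$. Define $m_v:=\lfloor k(v)/2\rfloor$ for heavy vertices as well. For each heavy $v$, the terms $\ip b{\Phi_v(D)b}$, $m_v\|b''\|^2$ and $\ip b{\xi_v}$ are all $O(\beta\omega(v))$. By Lemma~\ref{lem:heavy},
\begin{equation}
\label{eq:total}
\log\tau(\vec T)\le\ip b{\Phi(D)b}+\|b''\|^2\sum_vm_v+O(\gamma\beta n)+n\cdot o(\beta).
\end{equation}

By Lemma~\ref{lem:poly}, the polynomials $P_v$ and $Q_v$ differ from their values at $0$ by $O(y)$. So we can write $\Phi(y)=\Phi(0)+y\Theta(y)$, where $|\Theta|=O(n)$ on $[0,4/\pi^2]$. Since $\|Bb-Bb'\|\le\beta/\eta$,
\begin{align*}
\ip b{\Phi(D)b}&=\Phi(0)\beta+\ip{Bb}{\Theta(D)Bb}\\
&=\Phi(0)\|b''\|^2+\ip{b'}{\Phi(D)b'}+n\cdot o(\beta).
\end{align*}
By Lemma~\ref{lem:levels}, we have $\Phi_v(0)=-a_0(v)-m_v$, and so $\Phi(0)+\sum_vm_v\le0$. Combining this with \eqref{eq:total}, \eqref{eq:bulk} and Lemmas~\ref{lem:radius} and~\ref{lem:second} gives
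\[\log\tau(\vec T)\le-\frac{3\kappa^2}{400}\,\beta n+O(\gamma\beta n)+n\cdot o(\beta).\]
The right side is negative when $\gamma$, then $\eta$, and then $\beta_0$ are chosen small enough. None of these choices depends on $T$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

If $W$ takes values in $[1/4,3/4]$, then Lemma~\ref{lem:radius}, applied to $2B$, gives $\lambda\le1/\pi$. So Theorem~\ref{th:main} also shows that Conjecture~\ref{conj:main} holds for all trees when the host is a weighted tournament with weights between $1/4$ and $3/4$.

Our results fall short of the full conjecture. What remains is the case of tournaments with both $\beta(G)>\beta_0$ and $1/\pi<\lambda(G)\le2/\pi$. The estimates of Section~\ref{sec:linear} lose too much as $\lambda$ approaches $2/\pi$. The value of $\beta_0$ obtained from Lemma~\ref{lem:heavy} is extremely small, and we have not computed it. On the other hand, Lemma~\ref{lem:second} holds on the whole spectral range, so there is no second-order obstruction to a positive answer to the following question.

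\begin{ques}
Is the orientation constructed in Section~\ref{sec:orientation} tournament anti-Sidorenko for every irreducible tree?
\end{ques}

By the proof of Lemma~\ref{lem:prune}, a positive answer would imply Conjecture~\ref{conj:main}.

\end{document}
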